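# GIRSANOV TRANSFORMS OF SYMMETRIC MARKOV PROCESSES THROUGH REVERSIBLE CHAINS

Claude

*Autonomous unpublished manuscript*

Chen, Fitzsimmons, Takeda, Ying and Zhang determined the Dirichlet form of the Girsanov transform of a symmetric Markov process by a strictly positive element $\rho$ of its Dirichlet space. We give a short proof of their theorem, under the same hypotheses, by approximating the transform with reversible Markov chains. The proof uses no time reversal of stochastic integrals and no stochastic calculus for the transformed process. It also shows that a bounded function $u$ belongs to the new Dirichlet space exactly when $\rho u$ belongs to the old one.

**1. Introduction and preliminaries.** The purpose of this paper is to simplify the proof of the main theorem of [2]. We describe the theorem and the method first, and fix the setting afterwards.

Let $X$ be an $m$-symmetric Markov process with semigroup $(P_t)$ and Dirichlet form $(\mathcal E,\mathcal F)$, and let $\rho\in\mathcal F$ be strictly positive. Write $M^\rho$ for the martingale part of $\rho(X)$. Weighting the law of $X$ by the stochastic exponential $Z$ of $\int\rho(X_{s-})^{-1}dM^\rho_s$ produces a Markov process $\widehat X$. The theorem ([2], Lemma 2.4 and Theorems 2.6 and 2.8) says that $\widehat X$ is symmetric with respect to $\mu:=\rho^2m$, that it is recurrent, and that its Dirichlet form $(\widehat{\mathcal E},\widehat{\mathcal F})$ is the closure of

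$$
W(f):=\frac12\int_E\rho^2\,d\mu^c_{\langle f\rangle}+\int_{E\times E}(f(y)-f(x))^2\rho(x)\rho(y)\,J(dx,dy)\tag{1.1}
$$

on the domain

$$
\mathcal D:=\{f\in\mathcal F\cap L^2(\mu):W(f)<\infty\}.\tag{1.2}
$$

Here $\mu^c_{\langle f\rangle}$ is the strongly local energy measure of $f$, and $J$ is the jump measure of $X$.

Our starting point is that the analogous statement in discrete time is evident. Observe $X$ at multiples of $h>0$ and weight each step by $\rho$. The resulting kernel

$$
\Pi_hf:=\frac{P_h(\rho f)}{P_h\rho}\tag{1.3}
$$

is conservative, and it is reversible with respect to $\rho P_h\rho\cdot m$. Its Dirichlet form, divided by $h$, is

$$
\frac1{2h}\int_{E\times E}(f(y)-f(x))^2\rho(x)\rho(y)\,m(dx)P_h(x,dy).
$$

In Section 2 we show that the likelihood ratios of these chains converge to $Z$ in $L^1$. The zero-energy property in Fukushima's decomposition gives convergence in probability, and an entropy bound prevents loss of mass. Symmetry and conservativeness of $\widehat X$ follow at once. In Section 3 two spectral inequalities give

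$$
b\widehat{\mathcal F}=\{u\in L^\infty(m):\rho u\in\mathcal F\},\qquad
\widehat{\mathcal E}(u,u)=\mathcal E(\rho u,\rho u)-\mathcal E(\rho,\rho u^2),\tag{1.4}
$$

a description that is not stated in [2]. In Section 4 the Leibniz rule turns (1.4) into (1.1) and (1.2). The full result is Theorem 4.2.

EXAMPLE 1.1. Let $X$ be Brownian motion killed on leaving a domain $D\subset\mathbb R^d$, and let $\rho\in H^1_0(D)$ be strictly positive quasi-everywhere. Then $\widehat X$ is Brownian motion with drift $\nabla\rho/\rho$, and $W(f)=\frac12\int_D\rho^2|\nabla f|^2dx$. From quasi-every starting point, $\widehat X$ stays in $D$ forever. By (1.4), a bounded $u$ lies in $\widehat{\mathcal F}$ if and only if $\rho u\in H^1_0(D)$.

Fukushima and Takeda [9] treated the case in which $\rho$ is a potential. For diffusions, see Fitzsimmons [7] and the analytic approach of Eberle [6]. The only earlier proof of the general theorem known to us is that of [2], which builds on Chen and Zhang [4]. It obtains symmetry by extending the Lyons–Zheng decomposition and reversing time in $Z$. It then transfers Revuz measures, nests and the Lévy system to $\widehat X$, and compares the Fukushima decompositions of the two processes. To find the domain, it recovers $X$ from $\widehat X$ by a second Girsanov transform followed by a Feynman–Kac transform. None of these steps is needed here. Sections 3 and 4 of [2] concern a separate, converse problem, which we do not discuss.

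Several of our tools are borrowed. Tilted kernels such as (1.3), and the comparison of discrete-time and continuous-time entropy rates, belong to the theory of Donsker and Varadhan [5]. The use of finite energy or entropy to exclude explosion is familiar for diffusions; see Meyer and Zheng [10] and the account in [1]. The second expression in (1.4) is the classical ground state representation. Schmidt [13] uses it, with bounded weights, to construct reflected Dirichlet forms. The two-sided argument of Section 3 follows the pattern of Mosco convergence [11].

We now fix the setting, which is that of [2]. The state space $E$ is a metric co-Souslin space, and $m$ is a $\sigma$-finite measure with full support. The process $X=(X_t,\mathcal M_t,\mathbb P_x)$ is an $m$-symmetric Borel right process with lifetime $\zeta$. Its Dirichlet form is quasi-regular, so the results of [8] are available through [3]. Elements of $\mathcal F$ are taken quasi-continuous, and functions vanish at the cemetery. Throughout, $\rho\in\mathcal F$ and $\rho>0$ q.e. We use four textbook facts.

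**(F1)** ([8], Sections 1.3 and 1.4.) The forms $\mathcal E^h(v,w):=h^{-1}(v-P_hv,w)_m$ are nonnegative definite on $L^2(m)$, and $\mathcal E^h(v,v)$ increases as $h\downarrow0$. The limit is finite exactly when $v\in\mathcal F$, and it then equals $\mathcal E(v,v)$. The domain of the generator is $\mathcal E_1$-dense in $\mathcal F$. The space $b\mathcal F$ is an algebra, and $(-k)\vee v\wedge k\to v$ in $\mathcal E_1$-norm for $v\in\mathcal F$. All this holds for every symmetric Dirichlet form.

**(F2)** (Fukushima's decomposition; [8], Theorem 5.2.2.) Put $Y_t:=\rho(X_t)$. For q.e. $x$, $\mathbb P_x$-a.s.,

$$Y_t-Y_0=M^\rho_t+N_t,\qquad t\ge0.$$

Here $M^\rho$ is a càdlàg martingale additive functional with $\mathbb E_m[(M^\rho_t)^2]<\infty$, and $N$ is a continuous additive functional with $h^{-1}\mathbb E_m[N_h^2]\to0$ as $h\downarrow0$.

**(F3)** (Beurling–Deny formula; [8], Section 3.2 and Theorem 5.3.1.) Writing $\bar v(x,y):=v(y)-v(x)$, we have

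$$\mathcal E(v,w)=\tfrac12\mu^c_{\langle v,w\rangle}(E)+\int\bar v\,\bar w\,dJ+\int vw\,d\kappa,\qquad v,w\in\mathcal F.$$

The energy measures, $\kappa$ and the marginals of $J$ charge no exceptional set. On $b\mathcal F$ the Leibniz rule $d\mu^c_{\langle uv,w\rangle}=u\,d\mu^c_{\langle v,w\rangle}+v\,d\mu^c_{\langle u,w\rangle}$ holds. If $v\in\mathcal F$, $\phi\in C^1(\mathbb R)$, $\phi(0)=0$ and $\phi'$ is bounded, then $\phi(v)\in\mathcal F$ and $d\mu^c_{\langle\phi(v)\rangle}=\phi'(v)^2d\mu^c_{\langle v\rangle}$.

**(F4)** (Doléans-Dade formula; [12], Section II.8.) For a martingale $K$ with $K_0=0$, the unique solution of $dV=V_-\,dK$, $V_0=1$, is

$$\operatorname{Exp}(K)_t=e^{K_t-\frac12\langle K^c\rangle_t}\prod_{s\le t}(1+\Delta K_s)e^{-\Delta K_s}.$$

It remains to define the transform. There is a nest of compact sets on each of which $\rho$ is continuous and strictly positive, so $\inf_{s\le t}Y_s>0$ a.s. on $\{t<\zeta\}$. The functional $Z$ is therefore specified by $Z_t:=0$ on $\{t\ge\zeta\}$ and, for every $\varepsilon>0$,

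$$
Z_t=\operatorname{Exp}\Big(\int_0^{\cdot}\frac{dM^\rho_s}{Y_{s-}\vee\varepsilon}\Big)_t\qquad\text{on }\Big\{\inf_{s\le t}Y_s>\varepsilon\Big\}.\tag{1.5}
$$

It is a supermartingale multiplicative functional, strictly positive before $\zeta$. By definition, $\widehat X$ is the right process that it determines ([14], Section 62). The laws of $\widehat X$ are denoted by $\widehat{\mathbb P}_x$, and its semigroup is $\widehat P_tf(x)=\mathbb E_x[Z_tf(X_t)]$.

**Notation and conventions.** The prefix $b$ selects the bounded members of a class of functions, and $\|\cdot\|$ is the norm of $L^\infty(m)$. We write $r\otimes r(x,y):=r(x)r(y)$. For bilinear forms we abbreviate $\mathcal E(v,v)$ to $\mathcal E(v)$. As usual, $\mathcal E_1:=\mathcal E+(\cdot,\cdot)_m$ and $\widehat{\mathcal E}_1:=\widehat{\mathcal E}+(\cdot,\cdot)_\mu$. The measure $\mu$ is finite and equivalent to $m$.

**2. Girsanov transform as a limit of reversible chains.** We first check that $P_h\rho>0$ a.e., so that (1.3) makes sense. If $v:=\rho1_{\{P_h\rho=0\}}$, then $0\le(P_hv,v)_m\le(P_h\rho,v)_m=0$, and the spectral theorem forces $v=0$.

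Put $\mu_h:=\rho P_h\rho\cdot m$. Then $\mu_h(E)\le\mu(E)$, and $\mu_h\to\mu$ in total variation as $h\downarrow0$. For bounded $f$ and $g$,

$$
(\Pi_hf,g)_{\mu_h}=(P_h(\rho f),\rho g)_m.\tag{2.1}
$$

Hence the Markov operator $\Pi_h$ is self-adjoint on $L^2(\mu_h)$, with spectrum in $[0,1]$.

Fix $t>0$. For $n\ge1$ let $h:=t/n$ and $t_j:=jh$, and define

$$
Z^n:=\prod_{j=0}^{n-1}\frac{\rho(X_{t_{j+1}})}{P_h\rho(X_{t_j})}\quad\text{on }\{t<\zeta\},\qquad Z^n:=0\quad\text{on }\{t\ge\zeta\}.
$$

By the Markov property, for a.e. $x$ the measure $Z^n\cdot\mathbb P_x$ is a probability under which $(X_{t_j})_{j\le n}$ is a Markov chain with kernel $\Pi_h$. In particular,

$$
\Pi_h^nf(x)=\mathbb E_x[Z^nf(X_t)].\tag{2.2}
$$

The following lemma is an elementary case of the stability theory of stochastic equations ([12], Chapter V). We include its proof.

LEMMA 2.1. *Let $K^n$ and $K$ be square-integrable martingales starting at $0$. If $K^n_t\to K_t$ in $L^2$, then $\operatorname{Exp}(K^n)_t\to\operatorname{Exp}(K)_t$ in probability.*

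PROOF. By the Itô isometry, it suffices to treat a subsequence along which $K^n_t\to K_t$ and $[K^n-K]_t\to0$ a.s. Then $\langle K^{n,c}\rangle_t\to\langle K^c\rangle_t$, and $(\Delta K^n_s)_{s\le t}\to(\Delta K_s)_{s\le t}$ in $\ell^2$. The function $\psi(a):=(1+a)e^{-a}-1$ vanishes at $0$ and satisfies $|\psi(a)-\psi(b)|\le C(|a|+|b|)|a-b|$ on bounded sets. Thus $\psi(\Delta K^n)\to\psi(\Delta K)$ in $\ell^1$, and the products in (F4) converge. □

LEMMA 2.2. *As $n\to\infty$, $Z^n\to Z_t$ in $\mathbb P_\mu$-measure.*

PROOF. We may work under $\mathbb P:=\mathbb P_\lambda$, where $\lambda$ is a probability equivalent to $m$ with $\lambda\le Cm$. The plan is to write $Z^n$ as a stochastic exponential.

Note that $P_h\rho(X_{t_j})=\mathbb E[Y_{t_{j+1}}\mid\mathcal M_{t_j}]$. Let $S^n$ be the càdlàg martingale on $[0,t]$ with terminal value $\sum_{j<n}(Y_{t_{j+1}}-P_h\rho(X_{t_j}))$. Put $R^n:=S^n-M^\rho$ and $\delta_j:=N_{t_{j+1}}-N_{t_j}$. By (F2),

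$$R^n_t=\sum_{j<n}\big(\delta_j-\mathbb E[\delta_j\mid\mathcal M_{t_j}]\big).$$

The summands are orthogonal, and $\lambda P_s\le Cm$ for all $s$. Doob's inequality therefore gives

$$
\mathbb E\Big[\sup_{s\le t}(R^n_s)^2\Big]\le4\sum_{j<n}\mathbb E[\delta_j^2]\le4Ct\,h^{-1}\mathbb E_m[N_h^2]\longrightarrow0.\tag{2.3}
$$

For $t_j\le s<t_{j+1}$ define

$$
Y^n_s:=P_h\rho(X_{t_j})+S^n_s-S^n_{t_j}.\tag{2.4}
$$

At $s=t_{j+1}$ the right side equals $Y_{t_{j+1}}$. Consequently

$$Y^n_s-Y_s=(N_{t_{j+1}}-N_s)-(R^n_{t_{j+1}}-R^n_s),\qquad t_j\le s<t_{j+1}.$$

By (2.3) and the continuity of $N$,

$$
\sup_{s<t}|Y^n_s-Y_s|\longrightarrow0\qquad\text{in probability.}\tag{2.5}
$$

Fix $\varepsilon>0$, and set $K^n:=\int(Y^n_-\vee\varepsilon)^{-1}dS^n$ and $K:=\int(Y_-\vee\varepsilon)^{-1}dM^\rho$. Then

$$K^n_t-K_t=\int_0^t\frac{dR^n_s}{Y^n_{s-}\vee\varepsilon}+\int_0^t\Big(\frac1{Y^n_{s-}\vee\varepsilon}-\frac1{Y_{s-}\vee\varepsilon}\Big)dM^\rho_s.$$

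Both integrands are bounded by $1/\varepsilon$. The first integral tends to $0$ in $L^2$ by (2.3). The second does so by (2.5) and dominated convergence. By Lemma 2.1, $\operatorname{Exp}(K^n)_t\to\operatorname{Exp}(K)_t$ in probability.

On $[t_j,t_{j+1}]$, the right side of (2.4) runs from $P_h\rho(X_{t_j})$ to $\rho(X_{t_{j+1}})$. It solves $dV=V_-\,dK^n$ up to and including the first time it is at most $\varepsilon$. Using uniqueness in (F4) and multiplying over $j$, we get

$$Z^n=\operatorname{Exp}(K^n)_t\qquad\text{on }\Big\{\inf_{s<t}Y^n_s>\varepsilon\Big\}.$$

In view of (2.5) and (1.5), $Z^n\to Z_t$ in probability on $\{\inf_{s\le t}Y_s>\varepsilon\}$. These events increase to $\{t<\zeta\}$ as $\varepsilon\downarrow0$, and $Z^n=Z_t=0$ on $\{t\ge\zeta\}$. □

LEMMA 2.3. $\mathbb E_{\mu_h}[Z^n\log Z^n]\le t\,\mathcal E(\rho)$.

PROOF. Under $Z^n\cdot\mathbb P_{\mu_h}$ the chain is stationary. Each pair $(X_{t_j},X_{t_{j+1}})$ is thus distributed according to the symmetric measure $\pi(dx,dy):=\rho(x)\rho(y)m(dx)P_h(x,dy)$, and

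$$\mathbb E_{\mu_h}[Z^n\log Z^n]=n\int\Big(\log\frac{\rho(y)}{\rho(x)}+\log\frac{\rho(x)}{P_h\rho(x)}\Big)\pi(dx,dy).$$

Both terms are integrable, because $ab|\log(a/b)|\le a^2+b^2$. The first is antisymmetric and integrates to zero. Since $\log a\le a-1$, what remains is

$$n\int\rho\,P_h\rho\,\log\frac{\rho}{P_h\rho}\,dm\le n\,(\rho-P_h\rho,\rho)_m\le t\,\mathcal E(\rho).\qquad\square$$

THEOREM 2.4. *For $t>0$ and bounded $f$ and $g$, as $n\to\infty$ with $h=t/n$,*

$$
\Pi_h^nf\to\widehat P_tf\ \text{ in }L^2(\mu),\qquad(\Pi_h^nf,g)_{\mu_h}\to(\widehat P_tf,g)_\mu.\tag{2.6}
$$

*The semigroup $(\widehat P_t)$ is symmetric and strongly continuous on $L^2(\mu)$, and $\widehat P_t1=1$ a.e.*

PROOF. For $c>1$ and $z\ge0$ we have $z-z\wedge c\le(z\log z+1)/\log c$. Lemma 2.3 gives

$$\mathbb E_{\mu_h}[Z^n\wedge c]\ge\mu_h(E)-\frac{t\,\mathcal E(\rho)+\mu(E)}{\log c}.$$

Let $n\to\infty$, using Lemma 2.2 and $\mu_h\to\mu$, and then let $c\to\infty$. We obtain $\mathbb E_\mu[Z_t]\ge\mu(E)$. Since $\mathbb E_\mu[Z^n]=\mu(E)$, Fatou's lemma gives equality, and Scheffé's lemma gives $Z^n\to Z_t$ in $L^1(\mathbb P_\mu)$.

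By (2.2), $\Pi_h^nf\to\widehat P_tf$ in $L^1(\mu)$. These functions are bounded by $\|f\|$, so (2.6) follows. The symmetry of $\Pi_h^n$ and the identity $\Pi_h^n1=1$ pass to the limit.

Finally, $\widehat P_tf\to f$ boundedly as $t\downarrow0$ for bounded continuous $f$, by right continuity of the paths. Such functions are dense in $L^2(\mu)$, which proves strong continuity. □

**3. Bounded elements of the transformed Dirichlet space.** By Theorem 2.4, $\widehat X$ has a Dirichlet form $(\widehat{\mathcal E},\widehat{\mathcal F})$ on $L^2(\mu)$. We compute it from the forms of the chains.

Put $\sigma_h(dx,dy):=(2h)^{-1}m(dx)P_h(x,dy)$ and $\kappa_h:=h^{-1}(1-P_h1)\cdot m$. By symmetry,

$$
\mathcal E^h(v,w)=\int\bar v\,\bar w\,d\sigma_h+\int vw\,d\kappa_h.\tag{3.1}
$$

For a weight $0\le r\in L^2(m)$ and bounded $u$ and $w$, define

$$Q^h_r(u,w):=\int\bar u\,\bar w\;r\otimes r\,d\sigma_h,\qquad Q^h:=Q^h_\rho.$$

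LEMMA 3.1. *For such $r$, $u$ and $w$,*

$$Q^h_r(u,w)=\mathcal E^h(ru,rw)-\mathcal E^h(r,ruw),\tag{3.2}$$

$$\big|Q^h_r(u)^{1/2}-\mathcal E^h(ru)^{1/2}\big|\le\|u\|\,\mathcal E^h(r)^{1/2},\tag{3.3}$$

$$Q^h_r(uw)^{1/2}\le\|u\|\,Q^h_r(w)^{1/2}+\|w\|\,Q^h_r(u)^{1/2}.\tag{3.4}$$

PROOF. Formula (3.2) follows from (3.1) and the pointwise identity

$$\overline{ru}\;\overline{rw}-\bar r\;\overline{ruw}=(r\otimes r)\,\bar u\,\bar w.\tag{3.5}$$

Next, with $a=r(x)$ and $b=r(y)$,

$$\overline{ru}(x,y)-\sqrt{ab}\;\bar u(x,y)=(b-\sqrt{ab})\,u(y)+(\sqrt{ab}-a)\,u(x).$$

The two coefficients on the right have the same sign and add up to $b-a$. Hence $|\overline{ru}-\sqrt{r\otimes r}\,\bar u|\le\|u\|\,|\bar r|$. Now (3.3) is the triangle inequality for the vectors $(\overline{ru},ru)$ and $(\sqrt{r\otimes r}\,\bar u,0)$ in $L^2(\sigma_h)\oplus L^2(\kappa_h)$. Finally, (3.4) holds because $|\overline{uw}|\le\|u\||\bar w|+\|w\||\bar u|$. □

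Let $\mathcal A:=\{u\in L^\infty(m):\rho u\in\mathcal F\}$. By (3.3) and (F1), a bounded $u$ lies in $\mathcal A$ if and only if $\sup_hQ^h(u)<\infty$. So $\mathcal A$ is an algebra, by (3.4). By (3.2),

$$Q(u):=\lim_{h\downarrow0}Q^h(u)=\mathcal E(\rho u)-\mathcal E(\rho,\rho u^2),\qquad u\in\mathcal A.$$

LEMMA 3.2. *Let $h_k\to0$, and let $(u_k)$ be uniformly bounded with $u_k\to u$ in $L^2(\mu)$. If $\ell:=\limsup_kQ^{h_k}(u_k)<\infty$, then $u\in\mathcal A$ and $Q(u)\le\ell$.*

PROOF. We first claim that if $v_k\to v$ in $L^2(m)$ and $B:=\sup_k\mathcal E^{h_k}(v_k)<\infty$, then

$$v\in\mathcal F\quad\text{and}\quad\mathcal E^{h_k}(v_k,\varphi)\to\mathcal E(v,\varphi)\ \text{ for all }\varphi\in\mathcal F.\tag{3.6}$$

Indeed, monotonicity in (F1) gives $\mathcal E^h(v)=\lim_k\mathcal E^h(v_k)\le B$ for each $h$, so $v\in\mathcal F$. The convergence is clear for $\varphi$ in the domain of the generator. It extends to $\mathcal F$ by density, since $|\mathcal E^{h_k}(v_k,\varphi)|^2\le B\,\mathcal E(\varphi)$.

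By (3.3), the claim applies to $v_k=\rho u_k$, so $u\in\mathcal A$. By (3.4) and (3.3), it then applies also to $v_k=\rho u_ku$. Therefore

$$Q^{h_k}(u_k,u)=\mathcal E^{h_k}(\rho u_k,\rho u)-\mathcal E^{h_k}(\rho u_ku,\rho)\longrightarrow Q(u).$$

The Cauchy–Schwarz inequality for $Q^{h_k}$ now gives $Q(u)\le\ell^{1/2}Q(u)^{1/2}$. □

THEOREM 3.3. *$b\widehat{\mathcal F}=\mathcal A$, and $\widehat{\mathcal E}(u)=Q(u)$ for $u\in\mathcal A$.*

PROOF. By (2.1) and (3.2), $Q^h(u)=h^{-1}(u-\Pi_hu,u)_{\mu_h}$ for bounded $u$. For $0\le z\le1$,

$$nz^{2n}(1-z)\le1-z^n\le n(1-z).$$

With $h=t/n$, the spectral theorem for $\Pi_h$ turns these inequalities into

$$
Q^h(\Pi_h^nu)\le t^{-1}(u-\Pi_h^nu,u)_{\mu_h}\le Q^h(u).\tag{3.7}
$$

By (2.6), the middle term tends to $t^{-1}(u-\widehat P_tu,u)_\mu$ as $n\to\infty$.

If $u\in\mathcal A$, the right inequality in (3.7) shows that this limit is at most $Q(u)$ for every $t$. Hence $u\in\widehat{\mathcal F}$ and $\widehat{\mathcal E}(u)\le Q(u)$.

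If $u\in b\widehat{\mathcal F}$, the limit is at most $\widehat{\mathcal E}(u)$. Take $t=1/k$. By (2.6) and the left inequality in (3.7), we can choose $n=n_k$ so that $h_k:=t/n_k$ and $u_k:=\Pi_{h_k}^{n_k}u$ satisfy

$$\|u_k-\widehat P_{1/k}u\|_{L^2(\mu)}\le1/k,\qquad Q^{h_k}(u_k)\le\widehat{\mathcal E}(u)+1/k.$$

Then $\|u_k\|\le\|u\|$ and $u_k\to u$ in $L^2(\mu)$. Lemma 3.2 gives $u\in\mathcal A$ and $Q(u)\le\widehat{\mathcal E}(u)$. □

**4. Energy measures and the domain.** It remains to express $Q$ through the Beurling–Deny data of $X$. Let $W_r(f)$ denote (1.1) with a weight $r\ge0$ in place of $\rho$.

LEMMA 4.1. *A function $f\in b\mathcal F$ belongs to $\mathcal A$ if and only if $W(f)<\infty$. In that case $Q(f)=W(f)$.*

PROOF. Let $0\le r\in b\mathcal F$, and expand $\mathcal E(rf)-\mathcal E(r,rf^2)$ by (F3). The Leibniz rule gives $\mu^c_{\langle rf\rangle}-\mu^c_{\langle r,rf^2\rangle}=r^2\mu^c_{\langle f\rangle}$. The jump terms combine by (3.5), and the killing terms cancel. Together with (3.2) and (3.3), this yields

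$$W_r(f)=\mathcal E(rf)-\mathcal E(r,rf^2)=\lim_{h\downarrow0}Q^h_r(f),\tag{4.1}$$

$$\mathcal E(rf)^{1/2}\le W_r(f)^{1/2}+\|f\|\,\mathcal E(r)^{1/2}.\tag{4.2}$$

Put $\rho_k:=\rho\wedge k$. Then $\rho_k\to\rho$ in $\mathcal E_1$-norm and $W_{\rho_k}(f)\uparrow W(f)$. If $f\in\mathcal A$, then (4.1) and $Q^h_{\rho_k}(f)\le Q^h(f)$ give $W(f)\le Q(f)<\infty$.

Conversely, suppose that $W(f)<\infty$. For $l>k$ we have $W_{\rho_l-\rho_k}(f)\le W_{\rho-\rho_k}(f)$, which tends to $0$ by dominated convergence. By (4.2) with $r=\rho_l-\rho_k$, the sequence $(\rho_kf)$ is $\mathcal E_1$-Cauchy. Its limit is $\rho f$, so $f\in\mathcal A$. The same argument applies to $f^2$, since $W(f^2)\le4\|f\|^2W(f)$. Taking $r=\rho_k$ in (4.1) and letting $k\to\infty$ gives $W(f)=Q(f)$. □

We can now prove the theorem of Chen, Fitzsimmons, Takeda, Ying and Zhang.

THEOREM 4.2. *Let $\rho\in\mathcal F$ with $\rho>0$ q.e., and let $W$ and $\mathcal D$ be given by (1.1) and (1.2). Then $\widehat X$ is $\rho^2m$-symmetric, and its Dirichlet form has the following properties.*

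(a) *$\mathcal D\subset\widehat{\mathcal F}$, and $\widehat{\mathcal E}(f,f)=W(f)$ for all $f\in\mathcal D$.*

(b) *$1\in\widehat{\mathcal F}$ and $\widehat{\mathcal E}(1,1)=0$. The process $\widehat X$ is recurrent, and $\widehat{\mathbb P}_x(\zeta=\infty)=1$ for q.e. $x$.*

(c) *$\widehat{\mathcal F}$ is the $\widehat{\mathcal E}_1$-completion of $\mathcal D$.*

PROOF. Symmetry was proved in Theorem 2.4.

(a) For bounded $f\in\mathcal D$, combine Lemma 4.1 with Theorem 3.3. For general $f\in\mathcal D$, let $f_k:=k\arctan(f/k)\in b\mathcal D$. The function $s\mapsto s-k\arctan(s/k)$ has derivative in $[0,1]$, and this derivative tends to $0$ pointwise. By the chain rule in (F3) and dominated convergence, $W(f-f_k)\to0$ and $f_k\to f$ in $L^2(\mu)$. Since $W^{1/2}$ is a seminorm on $\mathcal D$, the sequence $(f_k)$ is $\widehat{\mathcal E}_1$-Cauchy. Hence $f\in\widehat{\mathcal F}$ and $\widehat{\mathcal E}(f)=\lim_kW(f_k)=W(f)$.

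(b) We have $1\in\mathcal A$ and $Q(1)=0$, so the first assertion follows from Theorem 3.3. It implies recurrence by [8], Theorem 1.6.3.

The function $p(x):=\widehat{\mathbb P}_x(\zeta<\infty)$ is excessive for $\widehat X$, and it vanishes a.e. by Theorem 2.4. The right-continuous process $p(\widehat X_s)$ therefore vanishes identically, $\widehat{\mathbb P}_\mu$-a.s. Since $Z>0$ before $\zeta$, the set $\{p>0\}$ is also avoided $\mathbb P_m$-a.s., that is, it is exceptional.

(c) By (F1) and Theorem 3.3, $\mathcal A$ is dense in $\widehat{\mathcal F}$. So it suffices to approximate a given $u\in\mathcal A$. For $\varepsilon>0$ put

$$g_\varepsilon:=\frac{\rho}{\rho+\varepsilon},\qquad u_\varepsilon:=ug_\varepsilon.$$

From $(\rho+\varepsilon)u_\varepsilon=\rho u$ we get

$$\varepsilon|u_\varepsilon|\le|\rho u|,\qquad\varepsilon|\bar u_\varepsilon|\le|\overline{\rho u}|+\|u\|\,|\bar\rho|.$$

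Thus $u_\varepsilon\in b\mathcal F$, by (3.1) and (F1). Moreover,

$$\rho(x)\rho(y)\,\bar g_\varepsilon(x,y)^2=\frac{\varepsilon\rho(x)}{(\rho(x)+\varepsilon)^2}\,\frac{\varepsilon\rho(y)}{(\rho(y)+\varepsilon)^2}\,\bar\rho(x,y)^2\le\bar\rho(x,y)^2,$$

so $Q^h(g_\varepsilon)\le\mathcal E(\rho)$ for all $h$ and $\varepsilon$. By (3.4), $u_\varepsilon\in\mathcal A$ and $\sup_\varepsilon\widehat{\mathcal E}(u_\varepsilon)<\infty$. In particular $u_\varepsilon\in\mathcal D$, by Lemma 4.1.

As $\varepsilon\downarrow0$, $u_\varepsilon\to u$ in $L^2(\mu)$, and the energy bound makes this convergence weak in the Hilbert space $\widehat{\mathcal F}$. The closure of the linear subspace $\mathcal D$ is weakly closed, so it contains $u$. □
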